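\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{A Short Proof of the Approximation Bound for\\
Loss Minimization on Uniform Grids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider electrical distribution network reconfiguration on a grid with
unit demands, unit resistances and the root at a corner. The task is to find a
spanning tree that minimizes the sum of its squared subtree sizes.
Ito, Kakimura, Kamiyama, Kobayashi and Okamoto obtained the approximation
factor $9/8+o(1)$ by analyzing the greedy \textsc{Min-Min} algorithm through a
convex maximization problem. We prove their theorem by writing down one
explicit tree and counting residue classes. The count also gives the better
factor $3/(4\ln 2)+o(1)$, where $3/(4\ln 2)<1.083$. A separate argument of two
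paragraphs recovers the factor $9/8+o(1)$ for \textsc{Min-Min} itself.
\end{abstract}

\section{Introduction}

The electrical distribution network reconfiguration (EDNR) problem asks for a
spanning tree that delivers power from a root to all other vertices with the
least energy loss. A tree edge carries the total demand below it, and loses its
resistance times the square of that amount.

Our setting is the $n\times m$-grid with $n\le m$. Its $N:=nm$ vertices are the
pairs $(i,j)$ with row $0\le i\le n-1$ and column $0\le j\le m-1$, and two of
them are adjacent when their distance is one. The root is $r=(0,0)$. We call the
grid \emph{uniform} if all demands and resistances equal one. For a spanning
tree $T$ rooted at $r$, let $s_T(v)$ be the number of descendants of $v$,
including $v$. On a uniform grid the edge from $v$ to its parent carries
$s_T(v)$ units, so the \emph{loss} of $T$ is
\[
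  L(T)=\sum_{v\ne r}s_T(v)^2 .
\]

\subsection{Related work}

The EDNR problem goes back to Merlin and Back~\cite{MB}, and its NP-hardness is
due to Khodabakhsh et al.~\cite{Kho}. For uniform grids, Gupta, Khodabakhsh,
Mortagy and Nikolova~\cite{GKMN} designed the \textsc{Min-Min} algorithm and
showed that its factor is at most $2+o(1)$. Ito, Kakimura, Kamiyama, Kobayashi
and Okamoto~\cite[Theorem~3]{IKKKO} lowered this to $9/8+o(1)$, which is the
theorem treated here. (They also proved NP-hardness for non-uniform grids,
which we do not revisit.) Wallisch, Benigni, Hartmann and
Kellerhals~\cite{WBHK} recently studied general graphs. For uniform grids they
report the factor $9/8$, and we know of no better factor and no other proof.

The proof in~\cite{IKKKO} cuts the greedy tree at a threshold determined by its
subtree sizes. A case analysis shows that, up to the threshold, subtrees of
equal depth differ in size by a factor of at most two. The sum of their squares
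is then bounded by determining the extreme points of a polytope and optimizing
over them.

\subsection{Our contributions}

Section~\ref{sec:tree} is a self-contained proof of the theorem, with $9/8$
replaced by $3/(4\ln 2)$. It needs no threshold, no balance lemma and no
optimization problem.

The idea is to cut the grid into $n$ paths of \emph{exactly $m$ vertices each},
named $0,\dots,n-1$. We connect them so that the paths below any vertex have
names in a prescribed residue class. If the modulus is $q$, the subtree has at
most $m\lceil n/q\rceil$ vertices. Each doubling of the modulus then costs about
$\frac34N^2$, while the lower bound grows by about $N^2\ln 2$.

Several ingredients come from earlier work. The lower bound is the diagonal
bound of~\cite{GKMN,IKKKO}. The outline of our tree, with one branching per
diagonal followed by disjoint paths, is that of \textsc{Min-Min}~\cite{GKMN}.
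Our branchings follow the van der Corput order, which has been used to build
grid trees that approximate straight rays~\cite{CKNT,CPS}.

The argument in~\cite{IKKKO} also shows that \textsc{Min-Min} in particular
attains $9/8+o(1)$. We give a short proof of this additional fact in
Section~\ref{sec:minmin}. Section~\ref{sec:tree} does not depend on it.

\section{Approximation by an Explicit Tree}\label{sec:tree}

Let $T^*$ be an optimal tree, and put $\gamma:=3/(4\ln 2)<9/8$. We assume
$n\ge2$, since a path has only one spanning tree.

\begin{theorem}\label{thm:main}
On a uniform grid, one can construct in $O(N)$ time a spanning tree $D$ with
\[
  L(D)\le \gamma L(T^*)+8N^2=(\gamma+o(1))\,L(T^*).
\]
\end{theorem}

If the demands range over $[d_{\min},d_{\max}]$, then every tree $T$ has loss
between $d_{\min}^2L(T)$ and $d_{\max}^2L(T)$. As in~\cite{GKMN,IKKKO}, the
theorem therefore has the following consequence.

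\begin{corollary}
With unit resistances and demands in $[d_{\min},d_{\max}]$, where $d_{\min}>0$,
the tree $D$ is within a factor $(d_{\max}/d_{\min})^2(\gamma+o(1))$ of the
optimum.
\end{corollary}

\subsection{Lower bounds from the diagonals}

For $0\le k\le n+m-2$, let $V_k$ be the diagonal of vertices with $i+j=k$, and
let $V_{\ge k}$ be the set of vertices with $i+j\ge k$. Define
\[
  L(T,k):=\sum_{v\in V_k}s_T(v)^2,\qquad
  \mu_k:=\frac{|V_{\ge k}|}{|V_k|},\qquad
  B_k:=\frac{|V_{\ge k}|^2}{|V_k|},
\]
so that $L(T)=\sum_{k\ge1}L(T,k)$.

\begin{lemma}\label{lem:lower}
We have $L(T^*)\ge\sum_{k\ge1}B_k$ and $\sum_{k=1}^{n-1}B_k\ge(\ln n-2)N^2$.
\end{lemma}

\begin{proof}
The tree path from $r$ to any vertex of $V_{\ge k}$ meets $V_k$. Hence
$\sum_{v\in V_k}s_{T^*}(v)\ge|V_{\ge k}|$, and the Cauchy--Schwarz inequality
gives $L(T^*,k)\ge B_k$.\footnote{We sum over vertices, whereas
\cite[Lemma~1]{IKKKO} sums over the tree edges between $V_{k-1}$ and $V_k$.
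An arbitrary spanning tree can have more than $|V_k|$ such edges.}
For $k\le n-1$,
\[
  B_k=\frac{(N-k(k+1)/2)^2}{k+1}\ge\frac{N^2}{k+1}-Nk .
\]
Now use $\sum_{k=1}^{n-1}\frac1{k+1}\ge\ln n-1$ and
$\sum_{k=1}^{n-1}k\le n^2\le N$.
\end{proof}

In a \emph{shortest-path tree} $T$, each vertex of $V_k$ with $k\ge1$ has its
parent in $V_{k-1}$. The subtrees rooted on $V_k$ then partition $V_{\ge k}$.
Their mean size is thus $\mu_k$, and
\begin{equation}\label{eq:var}
  L(T,k)=B_k+\sum_{v\in V_k}(s_T(v)-\mu_k)^2 .
\end{equation}

\subsection{Upper bounds based on residue classes}

For $0\le a<q$, write $[a]_q$ for the class of integers congruent to $a$ modulo
$q$, and call $a$ its \emph{name}. Start with the one-entry list
$\Lambda_0=([0]_1)$, and obtain $\Lambda_k$ from $\Lambda_{k-1}$ as follows.
\begin{itemize}
\item[(a)] For $1\le k\le n-1$, let $q$ be the power of two with $q\le k<2q$.
  Replace $[k-q]_q$, in place, by its two halves $[k-q]_{2q}$ and $[k]_{2q}$.
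\item[(b)] For $n\le k\le m-1$, change nothing.
\item[(c)] For $m\le k\le n+m-2$, delete the class named $k-m$.
\end{itemize}
The steps of type~(a) with the same $q$ form a \emph{round}. By induction, the
round starts with all $q$ classes modulo $q$ and halves them one at a time.
The last round may be incomplete. Each name $a\in\{0,\dots,n-1\}$ occurs once
in each of the $m$ lists $\Lambda_a,\dots,\Lambda_{a+m-1}$, and in no other
list.

The list $\Lambda_k$ has $|V_k|$ entries. Write them on the vertices of $V_k$ in
order of increasing row. For $k\ge1$, each class in $\Lambda_k$ is contained in
a unique class in $\Lambda_{k-1}$, and we take the vertex of the latter as the
parent of the vertex of the former. This defines $D$; see
Figure~\ref{fig:tree}.

Let us check that $D$ uses only grid edges. In steps (a) and~(b), both diagonals
begin in row $0$, and the list position of a child exceeds that of its parent by
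$0$ or $1$. In step~(c), $V_k$ begins one row after $V_{k-1}$, and the position
drops by $0$ or $1$. In all cases the row grows by $0$ or $1$, so the parent of
$(i,j)$ is $(i,j-1)$ or $(i-1,j)$. Thus $D$ is a shortest-path tree. It is built
in $O(N)$ time, as there are fewer than $2m$ lists, each of length at most $n$.

\begin{figure}[t]
\centering
\begin{tikzpicture}[x=1cm,y=-0.8cm]
\draw[thick] (4,0)--(0,0)--(0,3)--(4,3) (1,0)--(1,1)--(4,1)--(4,2) (0,2)--(3,2);
\foreach \names [count=\y from 0] in
  {{0,0,0,0,0},{1,2,2,2,2},{1,1,1,1,2},{3,3,3,3,3}}{
  \foreach \nm [count=\x from 0] in \names {
    \node[circle,draw,fill=white,inner sep=1.5pt] at (\x,\y) {\small\nm};}}
\node at (-0.5,0) {$r$};
\end{tikzpicture}
\caption{The tree $D$ on the $4\times5$-grid, with the name at each vertex.
Here $\Lambda_1=([0]_2,[1]_2)$, $\Lambda_2=([0]_4,[2]_4,[1]_2)$ and
$\Lambda_3=([0]_4,[2]_4,[1]_4,[3]_4)$. Every name appears $m=5$ times.}
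\label{fig:tree}
\end{figure}

\begin{lemma}\label{lem:upper}
The tree $D$ satisfies
\[
  \sum_{k=1}^{n-1}L(D,k)\le\Bigl(\frac34\log_2n+4\Bigr)N^2
  \qquad\text{and}\qquad
  \sum_{k\ge n}L(D,k)\le\sum_{k\ge n}B_k+N^2 .
\]
\end{lemma}

\begin{proof}
Let $q_v$ be the modulus of the class at $v$. This class contains the class of
every descendant of $v$, and hence its name. So the descendants have at most
$\lceil n/q_v\rceil$ different names. Each name appears on $m$ vertices, and
therefore
\[
  s_D(v)\le N/q_v+m .
\]
For $k\le n-1$, the classes in $\Lambda_k$ partition the integers, so
$\sum_{v\in V_k}1/q_v=1$. With $\sigma_k:=\sum_{v\in V_k}1/q_v^2$, we get
\[
  L(D,k)\le N^2\sigma_k+2Nm+nm^2=N^2\sigma_k+3Nm .
\]
The round for $q$ starts from $\sigma_{q-1}=1/q$, and each halving subtracts
$1/(2q^2)$. Thus the sum of $\sigma_k$ over the round, complete or not, is at
most
\[
  \sum_{t=1}^{q}\Bigl(\frac1q-\frac{t}{2q^2}\Bigr)=1-\frac{q+1}{4q}<\frac34 .
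\]
There are at most $\log_2n+1$ rounds, and the $n-1$ terms $3Nm$ add up to less
than $3N^2$. This proves the first inequality.

For $k\ge n$, no halving remains. The subtree of the vertex named $a$ in $V_k$
is therefore a path with $a+m-k$ vertices. These sizes differ from each other,
and hence from their mean, by less than $n$. By~\eqref{eq:var},
$L(D,k)\le B_k+n^2|V_k|$. The second inequality follows because
$n^2\sum_k|V_k|\le N^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\frac34\log_2n=\gamma\ln n$ and $1<\gamma<3/2$, Lemmas~\ref{lem:upper}
and~\ref{lem:lower} give
\[
  L(D)\le\gamma(\ln n-2)N^2+\sum_{k\ge n}B_k+(2\gamma+5)N^2
      \le\gamma L(T^*)+8N^2 .
\]
Lemma~\ref{lem:lower} also gives $N^2/L(T^*)\le1/(\ln n-2)=o(1)$ for $n\ge8$.
\end{proof}

Here, as in~\cite{IKKKO}, the term $o(1)$ refers to $n\to\infty$. In fact
$N\to\infty$ suffices. The bound above covers the case $n\ge\sqrt m$. If
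$n<\sqrt m$, use $|V_{\ge k}|\ge n(m-k)$ and $|V_k|\le n$ to obtain
$L(T^*)\ge n\sum_{k=1}^{m-1}(m-k)^2\ge nm^3/24\ge N^2\sqrt m/24$.

\section{The \textsc{Min-Min} Algorithm Revisited}\label{sec:minmin}

The \textsc{Min-Min} algorithm~\cite[Section~5]{GKMN} builds a shortest-path
tree $M$ in two stages. It covers $V_{\ge n-1}$ by $n$ disjoint paths that start
on $V_{n-1}$ and have $m-n+1,\dots,m$ vertices. Then, for $k=n-2,\dots,0$, it
gives the two smallest subtrees rooted on $V_{k+1}$ a common parent, and gives
every other vertex of $V_k$ one child. We use only this description.

\begin{theorem}\label{thm:minmin}
On a uniform grid, $L(M)\le\frac98L(T^*)+N^2=(\frac98+o(1))\,L(T^*)$.
\end{theorem}

We add a slack of $n$ to the balance condition of~\cite[Lemma~3]{IKKKO}, so that
it holds on every diagonal by a direct induction. The variance bound of Bhatia
and Davis~\cite{BD}, whose one-line proof we include, then takes the place of
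the convex maximization.

\begin{proof}
We claim that on each $V_k$ with $k\ge1$, all subtree sizes lie in $[a,2a+n]$,
where $a$ is the smallest of them. For $k\ge n-1$ this holds because the sizes
differ by less than $n$. Let $k\le n-2$, and assume the claim for the sizes
$x_1\le x_2\le\cdots$ on $V_{k+1}$. The sizes on $V_k$ are $x_1+x_2+1$ and
$x_i+1$ for $i\ge3$. All of them lie in $[x_2+1,\,2x_2+n+1]$, which proves the
claim.

Fix $k$ and put $b:=2a+n$. Summing $(s_M(v)-a)(b-s_M(v))\ge0$ over $V_k$ gives
the first inequality in
\[
  \frac1{|V_k|}\sum_{v\in V_k}(s_M(v)-\mu_k)^2
  \le(\mu_k-a)(b-\mu_k)\le\frac{(\mu_k+n)^2}{8}.
\]
The second is the AM--GM inequality for $2(\mu_k-a)$ and $b-\mu_k$, whose sum
is $\mu_k+n$. By~\eqref{eq:var},
\[
  L(M,k)\le\frac98B_k+\frac n4|V_{\ge k}|+\frac{n^2}8|V_k| .
\]
There are fewer than $2m$ diagonals, so the last two terms sum to at most
$N^2/2+N^2/8$. Lemma~\ref{lem:lower} finishes the proof.
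\end{proof}

\section{Concluding Remark}

The constant $9/8$ can also be seen in the tree $D$. In the round for $q$, we
have $(k+1)\sigma_k=x(3-x)/2$ with $x=(k+1)/q$. This expression equals $1$ at
$x=1$ and at $x=2$, and reaches $9/8$ only at $x=3/2$. Summing over a whole
round is what lowers the factor to $\gamma$. We do not claim that $\gamma$ is
best possible, and we leave open the question from~\cite{IKKKO} of describing
an exactly optimal tree.

\begin{thebibliography}{9}

\bibitem{BD}
R.~Bhatia and C.~Davis.
A better bound on the variance.
\emph{Amer. Math. Monthly} 107 (2000), 353--357.

\bibitem{CPS}
T.~Christ, D.~P\'alv\"olgyi and M.~Stojakovi\'c.
Consistent digital line segments.
\emph{Discrete Comput. Geom.} 47 (2012), 691--710.

\bibitem{CKNT}
J.~Chun, M.~Korman, M.~N\"ollenburg and T.~Tokuyama.
Consistent digital rays.
\emph{Discrete Comput. Geom.} 42 (2009), 359--378.

\bibitem{GKMN}
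S.~Gupta, A.~Khodabakhsh, H.~Mortagy and E.~Nikolova.
Electrical flows over spanning trees.
\emph{Math. Program.} 196 (2022), 479--519.

\bibitem{IKKKO}
T.~Ito, N.~Kakimura, N.~Kamiyama, Y.~Kobayashi and Y.~Okamoto.
Loss minimization for electrical flows over spanning trees on grids.
arXiv:2412.14583, 2024.

\bibitem{Kho}
A.~Khodabakhsh, G.~Yang, S.~Basu, E.~Nikolova, M.~C.~Caramanis, T.~Lianeas and
E.~Pountourakis.
A submodular approach for electricity distribution network reconfiguration.
In \emph{Proc. HICSS}, 2018.

\bibitem{MB}
A.~Merlin and H.~Back.
Search for a minimal-loss operating spanning tree configuration in an urban
power distribution system.
In \emph{Proc. Power System Computation Conference}, 1975.

\bibitem{WBHK}
C.~Wallisch, A.~Benigni, C.~Hartmann and L.~Kellerhals.
Approximability of electrical distribution network reconfiguration for general
graphs.
arXiv:2607.07600, 2026.

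\end{thebibliography}

\end{document}
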